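\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcounter{parage}[section]
\renewcommand{\theparage}{\thesection.\arabic{parage}}
\newcommand{\parage}{\par\medskip\refstepcounter{parage}\noindent\textbf{\theparage}\ \ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}

\title{On the Moyal Star Product of Algebro-Resurgent Series:\\ a Proof by Closed Contours}
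\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Sauzin and Sun that the Moyal star product preserves algebro-resurgence. Two applications of Cauchy's formula reduce it to a single elementary lemma on integration over a circle. The proof is the same in every dimension and for every star product given by the exponential of a constant $2$-tensor.
\end{abstract}

\section{Introduction}\label{secIntro}

\parage
For $\tilde f,\tilde g\in\C[[t,q_1,\ldots,q_N,p_1,\ldots,p_N]]$, the Moyal star product is
\[
\tilde f\star_M\tilde g\defeq\mu\circ\exp\Big(\frac t2\sum_{j=1}^N
\big(\pa_{p_j}\otimes\pa_{q_j}-\pa_{q_j}\otimes\pa_{p_j}\big)\Big)(\tilde f\otimes\tilde g),
\]
where $\mu$ denotes ordinary multiplication. Our purpose is to give a simple proof of the following result of Y.~Li, D.~Sauzin and S.~Sun \cite{LSS}.

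\begin{theorem}\label{thmMoyal}
For every $N\ge1$, the Moyal star product of two algebro-resurgent series is algebro-resurgent.
\end{theorem}

A series $\tilde f=\sum_k a_k(z)t^k\in\C[[t,z_1,\ldots,z_n]]$ is called \emph{algebro-resurgent} when its formal Borel transform
\[
\hat f=\beta\tilde f\defeq\sum_{k\ge0}a_k(z)\frac{\xi^k}{k!}
\]
converges in a polydisc centred at $0\in\C^{1+n}$, and there is a proper algebraic subvariety $V\subset\C^{1+n}$ such that $\hat f$ can be continued analytically along every path in $\C^{1+n}\setminus V$ starting in that polydisc. The origin is allowed to lie on~$V$, and nothing is assumed about growth or monodromy.

It costs nothing to prove a little more. Fix vectors $u_1,\ldots,u_m,v_1,\ldots,v_m\in\C^n$, write $\pa_{u_j},\pa_{v_j}$ for the derivatives in~$z$ along them, and set, in multi-index notation,
\begin{equation}\label{eqStar}
\tilde f\star\tilde g\defeq\mu\circ\exp\Big(t\sum_{j=1}^m\pa_{u_j}\otimes\pa_{v_j}\Big)(\tilde f\otimes\tilde g)
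=\sum_{k\in\N^m}\frac{t^{|k|}}{k!}\,(\pa_u^k\tilde f)(\pa_v^k\tilde g).
\end{equation}

\begin{theorem}\label{thmGeneral}
The product~\eqref{eqStar} of two algebro-resurgent series is algebro-resurgent.
\end{theorem}

Theorem~\ref{thmMoyal} is the case where $z=(q,p)$ and the $(\pa_{u_j},\pa_{v_j})$ are the $2N$ pairs $(\frac12\pa_{p_i},\pa_{q_i})$ and $(-\frac12\pa_{q_i},\pa_{p_i})$. The $N$ pairs $(\pa_{p_i},\pa_{q_i})$ give the standard star product~$\star_S$, which is the subject of Theorem~2 of \cite{LSS}.\footnote{Numbered references to \cite{LSS} follow its arXiv version of December 2020.}

\parage
Let us recall where the question comes from. The product of \cite{Moyal} is the basic example of deformation quantization \cite{BFFLS}, with $t=i\hbar$. It usually diverges even when both factors converge, which suggests studying it by means of \'Ecalle's Resurgence Theory \cite{Eca}. Garay, de Goursac and van Straten \cite{GGS} introduced algebro-resurgence for this purpose and stated its stability under~$\star_S$. Li, Sauzin and Sun found an error in the integral formula on which that statement rested, corrected it, and proved stability under both $\star_S$ and~$\star_M$.

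The formula of \cite{LSS} combines Hadamard products with integrals over a simplex, and each kind of integral gets its own continuation theorem. The contours are moved by the flows of specially built vector fields, as in \cite{Sau}. Integrals with endpoints are the delicate part: the flow has to be constructed in $\C\times\mathbb R$, and a further argument is needed when an endpoint lies on the singular variety for all values of the parameters. The Moyal product is finally reached through its equivalence with~$\star_S$.

\parage
The idea of the present proof is to use closed contours only. The star product is an integral, over a torus, of an \emph{ordinary} product of series, namely translates of $\tilde f$ and~$\tilde g$ and copies of the Euler series. The Borel transform of an ordinary product is in turn given by an integral over a circle, with a logarithmic kernel. So there is just one continuation statement to prove, Lemma~\ref{lemCircle}, and its proof consists in pushing a loop out of finitely many discs. No endpoints, vector fields or equivalences of star products occur. On the other hand, we make no attempt to describe the singular variety of the product as precisely as \cite{LSS} does.

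The ingredients have well-known sources. Lemma~\ref{lemStar} is Cauchy's formula combined with the computation of $(1-p)^{-1}\star_S(1-q)^{-1}$ in \cite[\S1]{GGS}. Trading a segment for a loop by inserting a logarithm is a classical device, which underlies \'Ecalle's use of majors. Continuing an integral by deforming a loop goes back to Hadamard \cite{Had} and Borel \cite{Bor}, and was developed for algebraic singular loci by Nilsson \cite{Nil} and Leray \cite{Ler}; see \cite{Nik} for a recent geometric treatment of convolution in one variable. A statement like Lemma~\ref{lemCircle}, for cycles of any dimension, is derived in \cite[\S4]{GGS} from Verdier's generic triviality theorem, and the exceptional set that we use appears for Hadamard integrals in \cite[\S\S6--7]{LSS}. What we contribute is the reduction of the whole theorem to that one lemma, together with a direct proof of it. None of the results just quoted is used below.

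\parage
Here is the plan.
\begin{enumerate}[--]
\item Section~\ref{secFormulas} establishes the two integral formulas.
\item Section~\ref{secAlgRes} extends algebro-resurgence from germs to open sets and states the lemma on integration over a circle.
\item Section~\ref{secCircle} proves that lemma.
\item Section~\ref{secConclusion} deduces Theorem~\ref{thmGeneral}.
\end{enumerate}

\section{Integral representations on closed contours}\label{secFormulas}

\begin{notation}
We put $\D_r\defeq\{|s|<r\}$ and $A_r\defeq\{r<|s|<2r\}$. For a function holomorphic in $s\in A_r$, the symbol $\oint\dd s$ means integration over a positively oriented circle $|s|=\rho$ with $r<\rho<2r$. The result does not depend on~$\rho$. Formal series in~$t$ are integrated coefficient by coefficient.
\end{notation}

\parage
The kernel of the star product is a rescaled Euler series, whose Borel transform is rational:
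\begin{equation}\label{eqEuler}
E(t,x,y)\defeq\sum_{k\ge0}\frac{k!\,t^k}{(xy)^{k+1}},
\qquad
\beta E=\frac1{xy-\xi}\quad\text{for }|\xi|<|xy|.
\end{equation}
For $x,y\in\C^m$, write $x\cdot u\defeq\sum x_ju_j$ and $y\cdot v\defeq\sum y_jv_j$.

\begin{lemma}\label{lemStar}
Let $\tilde f,\tilde g\in\cO(\D_{2\tau}^n)[[t]]$. Take $\eps>0$ so small that $x\cdot u$ and $y\cdot v$ lie in~$\D_\tau^n$ for all $x,y\in\D_{2\eps}^m$. Then, for $z\in\D_\tau^n$,
\begin{equation}\label{eqTorus}
\tilde f\star\tilde g=\frac1{(2\pi i)^{2m}}\oint\!\cdots\!\oint
\tilde f(t,z+x\cdot u)\,\tilde g(t,z+y\cdot v)\prod_{j=1}^mE(t,x_j,y_j)\,\dd x_j\,\dd y_j,
\end{equation}
where each of the $2m$ variables $x_j,y_j$ runs over a circle in~$A_\eps$.
\end{lemma}

\begin{proof}
The product of the kernels is $\sum_{k\in\N^m}k!\,t^{|k|}\prod_j(x_jy_j)^{-k_j-1}$, with finitely many terms for each power of~$t$. By Cauchy's formula, the term of index~$k$ contributes
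\[
k!\,t^{|k|}\cdot\frac{\pa_u^k\tilde f}{k!}\cdot\frac{\pa_v^k\tilde g}{k!}.
\]
The sum of these contributions is~\eqref{eqStar}.
\end{proof}

\parage
The second formula concerns the ordinary product.

\begin{lemma}\label{lemConv}
Let $\Omega\subset\C^\ell$ be open and let $\tilde f,\tilde g\in\cO(\Omega)[[t]]$ have Borel transforms holomorphic on $\D_{3r}\times\Omega$. Then $\beta(\tilde f\tilde g)$ is holomorphic on $\D_r\times\Omega$, and
\begin{equation}\label{eqConv}
\beta(\tilde f\tilde g)(\xi,w)=-\frac{\pa}{\pa\xi}\,\frac1{2\pi i}\oint
\hat f(s,w)\,\hat g(\xi-s,w)\log\Big(1-\frac\xi s\Big)\,\dd s,
\end{equation}
with $s\in A_r$ and the principal branch of the logarithm.
\end{lemma}

\begin{proof}
For $|\xi|<r$, the function $h(s)\defeq\hat f(s,w)\hat g(\xi-s,w)$ is holomorphic on~$\D_{2r}$. Termwise application of
\[
\frac{\pa}{\pa\xi}\int_0^\xi\frac{\eta^a}{a!}\,\frac{(\xi-\eta)^b}{b!}\,\dd\eta=\frac{\xi^{a+b}}{(a+b)!}
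\]
gives $\beta(\tilde f\tilde g)=\pa_\xi\int_0^\xi h(\eta)\,\dd\eta$. Now substitute $h(\eta)=\frac1{2\pi i}\oint\frac{h(s)}{s-\eta}\,\dd s$, exchange the integrals, and use $\int_0^\xi\frac{\dd\eta}{s-\eta}=-\log(1-\xi/s)$.
\end{proof}

\section{Algebro-resurgent series on an open set}\label{secAlgRes}

The integrands of \eqref{eqTorus} and~\eqref{eqConv} live on products of discs and annuli, so we detach the definition from the origin.

\begin{definition}\label{defCont}
A holomorphic function on an open set $W\subset\C^\ell$ is \emph{continuable} if there is a non-zero polynomial~$P$ such that the function can be continued analytically along every path in $\{P\ne0\}$ that starts in~$W$.

For an open set $\Omega\subset\C^\ell$, we denote by $\cR(\Omega)$ the set of $\tilde f\in\cO(\Omega)[[t]]$ for which $\beta\tilde f$ is the Taylor series in~$\xi$ of a continuable function on $\D_r\times\Omega$, for some $r>0$.
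\end{definition}

Every proper algebraic subvariety lies in a hypersurface. Hence \emph{a series in $(t,z)$ is algebro-resurgent if and only if it belongs to $\cR(\D_\tau^n)$ for some $\tau>0$.}\footnote{The size of the polydisc is immaterial, because the complement of a hypersurface in a polydisc is connected. It is also immaterial whether paths are continuous or, as in \cite{LSS}, of class~$C^1$. Indeed, polygonal paths have $C^1$ parametrizations. If continuation along them is possible, then each germ so obtained extends along segments to any ball in $\{P\neq0\}$ containing its base point, and this gives continuation along continuous paths.}

Three facts follow at once from the definition.
\begin{enumerate}[(a)]
\item Restrictions, partial derivatives and products of continuable functions are continuable. For a product, multiply the polynomials.
\item If $F$ is continuable on~$W$ and $L$ is a surjective linear map, then $F\circ L$ is continuable on $L^{-1}(W)$. Use $P\circ L$, which is non-zero since $L$ is onto.
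\item The function $1/(xy-\xi)$ is continuable on $\D_{\eps^2}\times A_\eps^2$, and $\log(1-\xi/s)$ is continuable on $\D_r\times A_r$. Use the polynomials $xy-\xi$ and $s(s-\xi)$.
\end{enumerate}

The only statement that needs an argument is the following.

\begin{lemma}\label{lemCircle}
Let $\Omega\subset\C^\ell$ be open. If $F(s,w)$ is continuable on $A_r\times\Omega$, then $I(w)\defeq\oint F(s,w)\,\dd s$ is continuable on~$\Omega$.
\end{lemma}

\section{Integration over a circle}\label{secCircle}

This section is the proof of Lemma~\ref{lemCircle}. All loops are taken to be rectifiable.

\parage\textbf{The exceptional set.}
Let $P(s,w)$ be a polynomial for~$F$ as in Definition~\ref{defCont}. After multiplying it by~$s$ and discarding repeated factors, we may assume that $P$ is square-free, of degree $d\ge1$ in~$s$. By Gauss's lemma it remains square-free in $\C(w)[s]$. So the product $\Delta(w)$ of its leading coefficient and its discriminant with respect to~$s$ is a non-zero polynomial. For $w$ in
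\[
B\defeq\{\Delta\ne0\}\subset\C^\ell,
\]
the polynomial $P(\cdot,w)$ has exactly $d$ roots, all simple. We shall continue~$I$ along every path in~$B$ that starts in~$\Omega$.

\parage\textbf{Periods.}
Let $X\defeq\{P\ne0\}\subset\C^{1+\ell}$. Let $Y$ be the space of all germs obtained by continuing~$F$ along paths in~$X$ that start in $A_r\times\Omega$. Each of these germs can be continued along every path in~$X$ issuing from its base point. By the monodromy theorem, $Y\to X$ is therefore a covering, and evaluation of germs defines a single-valued holomorphic function~$\mathbf F$ on~$Y$. For $w\in B$, put $X_w\defeq\{s\mid P(s,w)\ne0\}$ and let $Y_w$ be the part of~$Y$ lying over $X_w\times\{w\}$.

Let $\Gamma$ be a loop in~$Y_w$, with projection~$c$ in~$X_w$. Let $U\subset B$ be any ball containing~$w$ such that $c\times U\subset X$; by compactness, all sufficiently small balls qualify. Since $U$ is contractible, the loops $c\times\{w'\}$, $w'\in U$, lift uniquely to a continuous family of loops $\Gamma_{w'}$ in~$Y_{w'}$ with $\Gamma_w=\Gamma$. The function
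\[
I_\Gamma(w')\defeq\int_{\Gamma_{w'}}\mathbf F\,\dd s
\]
is holomorphic on all of~$U$, being the integral over the fixed contour~$c$ of a continuous function that is holomorphic in~$w'$. We call its germ at~$w$ the \emph{period} of~$\Gamma$. Periods have two properties.
\begin{enumerate}[(i)]
\item \emph{The germ of $I_\Gamma$ at any $w'\in U$ is again a period.} By uniqueness of lifts, it is the period of~$\Gamma_{w'}$.
\item \emph{Loops that are homotopic in~$Y_w$ have the same period.} Indeed, the projection of the homotopy is compact, so it stays in~$X_{w'}$ for $w'$ near~$w$. Lifting as above gives a homotopy between the corresponding loops in~$Y_{w'}$, and Cauchy's theorem applies to the holomorphic form $\mathbf F\,\dd s$ on~$Y_{w'}$.
\end{enumerate}

\parage\label{parBall}\textbf{One ball for all periods.}
We claim that \emph{each $w_0\in B$ is the centre of a ball $U\subset B$ such that every period, at any point of~$U$, extends to a holomorphic function on~$U$ all of whose germs are periods.}

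Choose $d$ open discs with disjoint closures, centred at the roots of $P(\cdot,w_0)$, and let $K\subset\C$ be the complement of their union. By Rouch\'e's theorem there is a ball $U\subset B$ centred at~$w_0$ such that, for all $w\in U$, each disc contains exactly one root of $P(\cdot,w)$. There are no other roots, so $K\times U\subset X$.

Now let $w\in U$ and let $\Gamma$ be a loop in~$Y_w$. In each disc, push the points radially away from the root of $P(\cdot,w)$ until they reach the boundary. This is a locally Lipschitz deformation retraction of $X_w$ onto~$K$. Lifting it to~$Y_w$ deforms $\Gamma$ into a loop whose projection~$c$ lies in~$K$, and by~(ii) the period is unchanged. For the new loop we have $c\times U\subset X$. Its period thus extends to~$U$, and the claim follows from~(i).

\parage\textbf{Continuation along a path.}
Let $\gamma$ be a path in~$B$ starting at a point $w\in\Omega$. Choose $\rho\in(r,2r)$ so that the circle $|s|=\rho$ misses the $d$ roots of $P(\cdot,w)$. The germs of~$F$ along this circle form a loop in~$Y_w$, whose period is the germ of~$I$ at~$w$. By compactness, $\gamma$ can be cut into finitely many arcs, each contained in one of the balls of~\S\ref{parBall}. A period at the beginning of such an arc continues along the arc to a period at its end. Hence $I$ continues along~$\gamma$, and Lemma~\ref{lemCircle} is proved.\qed

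\section{Conclusion of the proof}\label{secConclusion}

\begin{lemma}\label{lemStab}
Let $\Omega\subset\C^\ell$ be open.
\begin{enumerate}[\rm(1)]
\item If $\tilde f,\tilde g\in\cR(\Omega)$, then $\tilde f\tilde g\in\cR(\Omega)$.
\item If $\tilde h\in\cR(A_\eps\times\Omega)$, then $\oint\tilde h\,\dd s\in\cR(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $r$ such that $\hat f$ and $\hat g$ are continuable on $\D_{3r}\times\Omega$. By (a), (b) and~(c), the integrand of~\eqref{eqConv} is a continuable function of $(s,\xi,w)\in A_r\times\D_r\times\Omega$. By Lemma~\ref{lemCircle} its integral is continuable on $\D_r\times\Omega$, and by~(a) so is the $\xi$-derivative of that integral.

(2) The Borel transform commutes with $\oint\dd s$. Apply Lemma~\ref{lemCircle} to~$\beta\tilde h$, with $(\xi,w)$ as the parameter.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmGeneral} and~\ref{thmMoyal}]
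Choose $\tau$ such that $\tilde f,\tilde g\in\cR(\D_{2\tau}^n)$, choose $\eps$ as in Lemma~\ref{lemStar}, and let $\Omega\defeq A_\eps^{2m}\times\D_\tau^n$, with coordinates $(x,y,z)$. The factors in the integrand of~\eqref{eqTorus} have the Borel transforms
\[
\hat f(\xi,z+x\cdot u),\qquad \hat g(\xi,z+y\cdot v),\qquad \frac1{x_jy_j-\xi}\quad(1\le j\le m).
\]
Each of these is a continuable function composed with a surjective linear map, so by (a) and~(b) each factor belongs to~$\cR(\Omega)$. By Lemma~\ref{lemStab}(1), so does their product. Applying Lemma~\ref{lemStab}(2) to the $2m$ variables $x_j,y_j$ in turn, we get $\tilde f\star\tilde g\in\cR(\D_\tau^n)$. This is Theorem~\ref{thmGeneral}, of which Theorem~\ref{thmMoyal} is a special case.
\end{proof}

\begin{remark}
The function $\hat f=-\xi^{-1}\log(1-\xi)$ shows what is gained by closing the contour. It is regular at~$0$, but all its other branches have a pole there. So an endpoint of the convolution integral $\int_0^\xi\hat f(\eta)\hat g(\xi-\eta)\,\dd\eta$ lies on the singular variety for every~$\xi$. In~\eqref{eqConv}, the points $s=0$ and $s=\xi$ are simply two of the roots that the loop avoids, and it does not matter how $\hat f$ and~$\hat g$ behave there.
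\end{remark}

\end{document}
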